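\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\smat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\title{Continuous Frobenius Categories via Leading Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the structure theorem of Igusa and Todorov for continuous Frobenius categories. Over any discrete valuation ring these categories are Krull-Schmidt and Frobenius, their indecomposable objects are chords of the circle, and their stable categories are the continuous cluster categories. We treat a projective representation of the circle as a vector space in which each vector has a leading term. One extremal formula pairs off the leading terms and produces all summands of an object at once. The remaining assertions reduce to inequalities between endpoints of chords.
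\end{abstract}

\maketitle

\section*{Introduction}

The cluster category of type $A_n$ \cite{BMRRT} has one indecomposable object for each diagonal of an $(n+3)$-gon \cite{CCS}. Igusa and Todorov \cite{IT} replaced the polygon by a circle. They triangulated the resulting categories by realizing them as stable categories of Frobenius categories. The basic one, $\cF_\pi$, consists of pairs $(V,d)$, where $V$ is a finitely generated projective representation of the circle over a discrete valuation ring $R$ with uniformizer $t$, and $d^2=t$. It has full subcategories $\cF_\phi$ indexed by suitable homeomorphisms $\phi$, with $\cF_{id}=\cF_\pi$. Their structure theorem has three parts.
\begin{enumerate}
\item[(A)] $\cF_\pi$ is Krull-Schmidt, and its indecomposable objects $E(x,y)$ correspond to unordered pairs of possibly equal points of the circle \cite[2.2.4]{IT}.
\item[(B)] Each $\cF_\phi$ is a Krull-Schmidt Frobenius category whose indecomposable projective-injective objects are the $E(x,\phi(x))$ \cite[2.1.3, 2.4.2, 2.4.4]{IT}.
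\item[(C)] The stable category of $\cF_\phi$ is equivalent to the combinatorially defined category $\cC_\phi$, and the shift is given by an explicit formula \cite[3.1.9, 3.2.2, 3.3.1]{IT}.
\end{enumerate}
This paper proves all three, for every $R$ and every $\phi$, without using any result of \cite{IT}.

The main point is (A). The original proof is an induction. It develops a notion of depth for morphisms, finds an off-diagonal entry of $d$ of least depth, builds maps to and from a candidate summand, and checks that their composite is invertible. We instead give each nonzero vector $v$ an integer $\ell(v)$, which locates its leading term, and put
\[
\sigma(i)=\max\{\ell(dv)\mid \ell(v)=i\}.
\]
One subtraction shows that $\sigma^2(i)=i+n$, where $n$ is the rank of $V$. So $\sigma$ matches the residues modulo $n$ in pairs, and these pairs are the chords. There is no induction, and no projection onto a summand has to be constructed.

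Section \ref{sec0} states the two classical theorems that we quote. Section \ref{sec1} translates representations of the circle into linear algebra and defines $\ell$. Section \ref{sec2} proves (A) and (B) as Theorems \ref{thmA} and \ref{thmB}. There a chord is a periodic sequence of real numbers and a morphism between chords is a single scalar. One inequality replaces the theory of support intervals. Section \ref{sec3} proves (C) as Theorem \ref{thmC} and Proposition \ref{prop:shift}, using one exact sequence for all $\phi$ and for both signs of morphisms.

Several ingredients come from earlier work. Describing chains of lattices by a norm goes back to Goldman and Iwahori \cite{GI}. The formula for $\sigma$ is the usual recipe for the relative position of two flags, which underlies the affine Bruhat decomposition \cite{IM}. Lemma \ref{lem:pairing} is the analogue for $d^2=t$ of the pairing found by Barannikov \cite{Ba} and Melnikov \cite{Me} for $d^2=0$; see \cite{To} for related classifications in affine flag varieties. We do not know of an earlier use of this pairing for $\cF_\pi$. The closest work after \cite{IT} is its extension to cyclic posets \cite{ITp}, where the endomorphism ring $R[\sqrt t]$ appears, and the classification of Demonet and Luo for polygons \cite[Theorem 3.1]{DL}. Lemma \ref{lem:exact} is the standard verification, as in \cite{IT}, and Lemma \ref{lem:proj} is the adjunction argument of \cite{IT,ITp} in our notation. For $\phi=id$, the sequence \eqref{eq:seq} and its use in computing the shift are from \cite{IT}.

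\setcounter{section}{-1}

\section{Two standard facts}\label{sec0}

The \emph{Krull-Schmidt theorem} \cite[I.3.6]{Bass} concerns an additive category in which idempotents split. If an object is a finite direct sum of objects with local endomorphism rings, then these summands are unique up to order and isomorphism, and any direct summand of the object is isomorphic to a sum of some of them.

An \emph{exact category} \cite[2.1]{Bu} is an additive category with an isomorphism-closed class of kernel-cokernel pairs, whose two maps we call \emph{cofibrations} and \emph{quotient maps}. Quotient maps must include the identities and be closed under composition, and their pullbacks along arbitrary morphisms must exist and be quotient maps. The dual conditions are imposed on cofibrations. The category is \emph{Frobenius} if it has enough projectives and enough injectives and these coincide. Its \emph{stable category} is the quotient by the morphisms that factor through a projective-injective object.

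\emph{Happel's theorem} \cite[I.2]{Ha} says that this stable category is triangulated. The shift is defined by choosing exact sequences $X\to I\to\Sigma X$ with $I$ injective, and the distinguished triangles come from the pushouts of these sequences.

\section{Representations of the circle as weighted spaces}\label{sec1}

Throughout, $R$ is a discrete valuation ring with uniformizer $t$, residue field $K$, fraction field $Q$ and valuation $\nu:Q\to\ZZ\cup\{\infty\}$.

\subsection{Weighted spaces}
A \emph{representation} of $S^1=\RR/2\pi\ZZ$ consists of $R$-modules $V[x]$, depending only on $x$ modulo $2\pi$, and linear rotation maps $V[x]\to V[x-\alpha]$ for $\alpha\ge0$. Angles add under composition, and rotation by $2\pi k$ is multiplication by $t^k$. Morphisms are families of linear maps commuting with the rotations.

The representation $P_{[x]}$ has $P_{[x]}[x-\alpha]$ free on one generator $e_x^\alpha$ for $0\le\alpha<2\pi$. We put $e_x^{\alpha+2\pi}=te_x^\alpha$, and rotation by $\beta$ sends $e_x^\alpha$ to $e_x^{\alpha+\beta}$. Evaluation at $e_x^0$ identifies the morphisms $P_{[x]}\to V$ with $V[x]$. So $P_{[x]}$ is projective with endomorphism ring $R$. The finitely generated projective representations are the summands of finite sums of the $P_{[x]}$. By the Krull-Schmidt theorem, they are themselves such sums.

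\begin{definition}
A \emph{weighted space} is a finite dimensional $Q$-vector space $V$ with a function $w:V\to\RR\cup\{\infty\}$ such that, for some basis $(e_i)$ of vectors of finite weight,
\[
w\Bigl(\sum q_ie_i\Bigr)=\min_i\bigl(w(e_i)+2\pi\nu(q_i)\bigr).
\]
Any such basis is called \emph{orthogonal}. A \emph{morphism} is a $Q$-linear map $f$ with $w(fv)\ge w(v)$ for all $v$; it suffices to check this on an orthogonal basis. We write $\cP$ for this category, and $P_x$ for the line spanned by a vector of weight $x$.
\end{definition}

\begin{proposition}
The category $\cP$ is equivalent to the category of finitely generated projective representations of $S^1$. In particular, idempotents split in $\cP$.
\end{proposition}

\begin{proof}
Given $V\in\cP$, let $V_x=\{v\mid w(v)\ge x\}$. Identify $V_x$ with $V_{x+2\pi}$ by multiplication by $t$, and take the inclusions $V_x\subseteq V_{x-\alpha}$ as rotations. This defines an additive functor to representations which sends $P_x$ to $P_{[x]}$. In both categories the morphisms from this object to $V$ are the elements of $V_x$. Since every weighted space is a finite sum of lines $P_x$, the functor is fully faithful with the stated essential image.
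\end{proof}

\subsection{Leading terms}\label{ss:leading}
Let $V\in\cP$ have dimension $n\ge1$. Rescale and reorder an orthogonal basis $e_1,\dots,e_n$ so that its weights satisfy $0\le a_1\le\dots\le a_n<2\pi$. The rule $a_{i+n}=a_i+2\pi$ extends these to a nondecreasing sequence indexed by $\ZZ$. Define the \emph{leading index} of a vector by
\[
\ell\Bigl(\sum_{i=1}^n q_ie_i\Bigr)=\min_i\bigl(i+n\nu(q_i)\bigr).
\]
Every integer is a leading index. The function $\ell$ refines $w$ by breaking ties between equal weights.

\begin{lemma}\label{lem:leading}
Let $u,v\in V$ with $v\ne0$, and let $q\in Q$.
\begin{enumerate}
\item $w(v)=a_{\ell(v)}$ and $\ell(qv)=\ell(v)+n\nu(q)$. If $\ell(u)>\ell(v)$, then $\ell(v+u)=\ell(v)$.
\item If $\ell(u)=\ell(v)$, then $\ell(v-cu)>\ell(v)$ for some unit $c\in R$.
\item Any $n$ nonzero vectors whose leading indices are distinct modulo $n$ form an orthogonal basis.
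\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from the definitions, since $a_i+2\pi\nu(q)=a_{i+n\nu(q)}$.

(2) Write $\ell(v)=i+nk$ with $1\le i\le n$. The coefficients of $e_i$ in $v$ and $u$ both have valuation $k$. Let $c$ be their ratio. Then $v-cu$ has no $e_i$ term, and its other terms have index greater than $\ell(v)$.

(3) In a nontrivial linear combination of these vectors, the nonzero terms have distinct leading indices. By (1), the least of these is the leading index of the sum. So the sum is nonzero, and its weight is the least weight of a term.
\end{proof}

\section{The Frobenius categories}\label{sec2}

We first describe the objects $E(x,y)$ and the maps between them. We then decompose all objects, and finally construct the Frobenius structures.

\subsection{The category $\cF_\pi$ and its chords}
The objects of $\cF_\pi$ are pairs $(V,d)$, where $d$ is an endomorphism of $V\in\cP$ with $d^2=t$. Its morphisms are the morphisms of $\cP$ that commute with $d$.

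Put $L=Q[s]/(s^2-t)$ and $S=R\oplus Rs\subset L$. If $a\in R^\times$ and $b\in R$, then $a+bs$ has the inverse $(a-bs)/(a^2-tb^2)$ in $S$. Hence every nonzero element of $L$ can be written as
\begin{equation}\label{eq:scalar}
a+bs=us^m,\qquad u\in S^\times,\quad m=\min\bigl(2\nu(a),\,2\nu(b)+1\bigr).
\end{equation}
We call $m$ its \emph{exponent}. Thus $S$ is a discrete valuation ring with uniformizer $s$, residue field $K$ and fraction field $L$. Every object of $\cF_\pi$ is an $L$-vector space with $s$ acting as $d$, and every morphism is $L$-linear.

\begin{definition}
A \emph{chord} is a nondecreasing real sequence $X=(x_k)_{k\in\ZZ}$ with $x_{k+2}=x_k+2\pi$. We write $X[m]$ for the chord $(x_{k+m})_k$, and $X\le Y$ if $x_k\le y_k$ for all $k$. The object $E(x_0,x_1)$ of $\cF_\pi$, also denoted by $X$, is the space $L$ with $d=s$ and with orthogonal basis $1,s$ of weights $x_0,x_1$.
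\end{definition}

Thus $E(x_0,x_1)$ is $P_{x_0}\oplus P_{x_1}$ with $d=\smat{0&t\\1&0}$, which is the object of the same name in \cite{IT}. By \eqref{eq:scalar}, the vector $us^k$ has weight $x_k$.

\begin{lemma}\label{lem:hom}
The nonzero morphisms $X\to Y$ are the multiplications by the scalars $us^m$ with $u\in S^\times$ and $X\le Y[m]$. Such a morphism is invertible exactly when $X=Y[m]$. The endomorphism ring of $X$ is $S$.
\end{lemma}

\begin{proof}
An $L$-linear map $L\to L$ is multiplication by a scalar. The scalar $us^m$ takes $s^k$, of weight $x_k$, to a vector of weight $y_{k+m}$. This gives the first claim, and applying it to the inverse scalar gives the second. Finally, $X\le X[m]$ holds exactly when $m\ge0$, since $X\le X[-1]$ would give $x_2\le x_0$.
\end{proof}

\subsection{Decomposition into chords}

\begin{lemma}\label{lem:pairing}
Let $(V,d)$ be a nonzero object of $\cF_\pi$, with $n$, $a_i$ and $\ell$ as in Subsection \ref{ss:leading}. For every $i\in\ZZ$ the maximum
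\[
\sigma(i)=\max\{\ell(dv)\mid \ell(v)=i\}
\]
exists in $\ZZ$. It satisfies $\sigma(i+n)=\sigma(i)+n$ and $\sigma(\sigma(i))=i+n$.
\end{lemma}

\begin{proof}
If $\ell(v)=i$, then $dv\ne0$ and $a_{\ell(dv)}=w(dv)\le w(d^2v)=a_i+2\pi$. Since $a_j\to\infty$, the maximum exists. Multiplication by $t$ gives the first identity.

Choose $v$ with $\ell(v)=i$ and $\ell(dv)=j:=\sigma(i)$. Since $d(dv)=tv$, we have $\sigma(j)\ge i+n$. If this inequality is strict, some $u$ has $\ell(u)=j$ and $\ell(du)>i+n$. By Lemma \ref{lem:leading}(2), we can multiply $u$ by a unit so that $\ell(dv-u)>j$. Then
\[
v'=v-t^{-1}du\qquad\text{satisfies}\qquad \ell(v')=i,\quad \ell(dv')=\ell(dv-u)>j,
\]
which contradicts the maximality of $j$.
\end{proof}

\begin{theorem}\label{thmA}
The category $\cF_\pi$ is Krull-Schmidt. Each indecomposable object is isomorphic to $E(x,y)$ for exactly one pair $0\le x\le y<2\pi$, and has endomorphism ring $R[\sqrt t]$.
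\end{theorem}

\begin{proof}
Let $(V,d)\ne0$. By Lemma \ref{lem:pairing}, $\sigma$ induces an involution of $\ZZ/n$. It has no fixed point, because $\sigma(i)=i+kn$ would give $n=2kn$. For each of its $n/2$ orbits, choose an integer $i$ representing a class in that orbit, and a vector $v_i$ with $\ell(v_i)=i$ and $\ell(dv_i)=\sigma(i)$. By Lemma \ref{lem:leading}(3), the vectors $v_i,dv_i$ form an orthogonal basis. Since $d(dv_i)=tv_i$ and $w(v_i)\le w(dv_i)\le w(tv_i)$, this says that
\[
(V,d)\cong\bigoplus_i E(a_i,a_{\sigma(i)}).
\]

By Lemma \ref{lem:hom}, each summand has the local endomorphism ring $S$. Idempotents split in $\cF_\pi$, because their images and kernels in $\cP$ are stable under $d$. So the decomposition is unique. Also by Lemma \ref{lem:hom}, two chords are isomorphic exactly when they differ by reindexing. Each chord has exactly one reindexing with $0\le x_0\le x_1<2\pi$.
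\end{proof}

\subsection{The exact structure of $\cF_\phi$}
Fix a homeomorphism $\phi$ of $\RR$ with $\phi(x+2\pi)=\phi(x)+2\pi$ and $x\le\phi(x)<x+\pi$. It is increasing, and $\phi^2(x)<x+2\pi$.

\begin{definition}
Let $\cF_\phi$ be the full subcategory of $\cF_\pi$ whose objects satisfy
\begin{equation}\label{eq:phi}
w(dv)\ge\phi(w(v))\qquad\text{for all }v\ne0.
\end{equation}
A sequence $U\to V\to W$ in $\cF_\phi$ is \emph{exact} if it is a split short exact sequence in $\cP$.
\end{definition}

It suffices to check \eqref{eq:phi} on an orthogonal basis. So a chord lies in $\cF_\phi$ exactly when $\phi(x_k)\le x_{k+1}$ for all $k$; we then call it \emph{admissible}. For example, $J_x:=E(x,\phi(x))$ is admissible. The choice $\phi=id$ gives $\cF_\pi$, and $\phi(x)=x+\pi-c$ gives the category $\cF_c$ of \cite{IT}.

\begin{remark}
This agrees with \cite[2.4.1]{IT}. In an orthogonal basis, a nonzero entry $q_{ji}$ of $d$ determines an interval $[a,b]=[w(e_i),w(q_{ji}e_j)]$. Condition \eqref{eq:phi} says that $\phi(a)\le b$ for all these intervals. The definition in \cite{IT} asks this only for the support intervals, which are the minimal arcs of $S^1$ among those of length less than $2\pi$. The inequality passes to larger arcs and is automatic for lengths at least $2\pi$, so the two conditions are equivalent.
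\end{remark}

\begin{theorem}\label{thmB}
The category $\cF_\phi$ is a Krull-Schmidt Frobenius category. Up to isomorphism, its indecomposable objects are the admissible chords, and its projective-injective objects are the finite sums of the $J_x$.
\end{theorem}

The proof uses two lemmas and one exact sequence.

\begin{lemma}\label{lem:exact}
The category $\cF_\phi$ is exact and is closed under direct summands in $\cF_\pi$.
\end{lemma}

\begin{proof}
Let $(V,d)\in\cF_\phi$, and let $\iota:W\to V$ and $\rho:V\to W$ be morphisms of $\cP$ with $\rho\iota=1$. If $d$ induces an operator on $W$, as a subspace or as a quotient, then that operator is $\rho d\iota$. It has square $t$ and satisfies \eqref{eq:phi}, because $\rho$ and $\iota$ do not lower weights. This gives closure under summands.

It also shows that a morphism of $\cF_\phi$ which is a split epimorphism in $\cP$ has its kernel in $\cF_\phi$, and dually. So the quotient maps are exactly the morphisms that are split epimorphisms in $\cP$, and the cofibrations are those that are split monomorphisms in $\cP$. Both classes contain the identities and are closed under composition.

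Let $p:V\to W$ be a quotient map with section $r$ in $\cP$, and let $f:W'\to W$ be any morphism. Their pullback is the kernel of the quotient map $(p,-f):V\oplus W'\to W$. Its projection to $W'$ has the section $z\mapsto(rfz,z)$ in $\cP$. Pushouts are dual.
\end{proof}

\begin{lemma}\label{lem:proj}
For $V\in\cF_\phi$ there are natural isomorphisms
\[
\cF_\phi(J_x,V)\cong\cP(P_x,V),\qquad \cF_\phi(V,J_x)\cong\cP(V,P_{\phi(x)}).
\]
Consequently $J_x$ is projective and injective.
\end{lemma}

\begin{proof}
An $L$-linear map $L\to V$ is determined by the image $v$ of $1$. It is a morphism $J_x\to V$ exactly when $w(v)\ge x$ and $w(dv)\ge\phi(x)$. The first condition implies the second by \eqref{eq:phi}.

An $L$-linear map $V\to L$ has the form $v\mapsto g(dv)+g(v)s$ for a unique $Q$-linear $g:V\to Q$. It is a morphism $V\to J_x$ exactly when, for all $v$,
\[
\phi(x)+2\pi\nu(g(v))\ge w(v)\qquad\text{and}\qquad x+2\pi\nu(g(dv))\ge w(v).
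\]
The first condition says that $g\in\cP(V,P_{\phi(x)})$. If it holds and $g(dv)\ne0$, applying it to $dv$ gives $\phi\bigl(x+2\pi\nu(g(dv))\bigr)\ge w(dv)\ge\phi(w(v))$. This implies the second condition.

The last assertion follows because exact sequences split in $\cP$.
\end{proof}

For a chord $X$, put $x'_k=\phi^{-1}(x_{k+1})$ and $\Sigma X=(x'_k)_k$. Admissibility of $X$ means that $x_k\le x'_k\le x_{k+1}$ for all $k$. The operation $\Sigma$ permutes the admissible chords, with inverse $X\mapsto(\phi(x_{k-1}))_k$.

For admissible $X$ and $j\in\ZZ/2$, let $I_jX$ be the chord obtained from $X$ by replacing $x_k$ with $x'_k$ whenever $k\equiv j$. Then $I_0X=J_{x'_0}$ and $(I_1X)[1]=J_{x'_1}$, so both $I_jX$ are projective-injective. Since $X\le I_jX\le\Sigma X$, Lemma \ref{lem:hom} gives morphisms
\begin{equation}\label{eq:seq}
X\xrightarrow{\ \smat{1\\-1}\ }I_0X\oplus I_1X\xrightarrow{\ [\,1\ \ 1\,]\ }\Sigma X.
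\end{equation}
In $\cP$ this is the direct sum, over $k=0,1$, of sequences $P_{x_k}\to P_{x_k}\oplus P_{x'_k}\to P_{x'_k}$. Each is split exact, since its components $P_{x_k}\to P_{x_k}$ and $P_{x'_k}\to P_{x'_k}$ are $\pm1$. So \eqref{eq:seq} is exact.

\begin{proof}[Proof of Theorem \ref{thmB}]
By Theorem \ref{thmA} and Lemma \ref{lem:exact}, every object is a finite sum of admissible chords. Each admissible chord is the left end of one sequence \eqref{eq:seq} and the right end of another. So there are enough injectives and enough projectives, and every injective or projective object is a summand of a finite sum of the $J_x$. By the Krull-Schmidt theorem it is such a sum. Lemma \ref{lem:proj} gives the converse.
\end{proof}

\section{The stable categories}\label{sec3}

Write $\underline\cF_\phi$ for the stable category. It is triangulated by Happel's theorem. All chords in the next subsection are admissible.

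\subsection{The equivalence with $\cC_\phi$}
Call $m\in\ZZ$ a \emph{position} for the pair $(X,Y)$ if
\[
x_k\le y_{k+m}<x'_k\qquad\text{for all }k.
\]
By periodicity, it is enough to check $k=0,1$.

\begin{lemma}\label{lem:stable}
A pair $(X,Y)$ has at most one position. A morphism $us^m:X\to Y$ is nonzero in $\underline\cF_\phi$ exactly when $m$ is a position. Hence $\underline\cF_\phi(X,Y)=s^mS/s^{m+1}S\cong K$ if there is a position $m$, and $\underline\cF_\phi(X,Y)=0$ otherwise.
\end{lemma}

\begin{proof}
If $m$ is a position, then $X\le Y[m]$. But $X\not\le Y[m-1]$, because $y_m<x'_0\le x_1$. So $m$ is the least exponent of a morphism $X\to Y$. It is therefore unique, and $\cF_\phi(X,Y)=s^mS$.

For the second assertion, use the isomorphism $us^m:Y[m]\to Y$ to reduce to the morphism $1:X\to Y$, where $X\le Y$. This morphism is stably zero exactly when it extends along the cofibration in \eqref{eq:seq}. That means $1=\lambda_0-\lambda_1$ for some morphisms $\lambda_j:I_jX\to Y$. In such an equation, some $\lambda_j$ has exponent at most $0$, which forces $I_jX\le Y$. Conversely, if $I_jX\le Y$, then $1$ factors through $I_jX$. Since $X\le Y$, the condition $I_jX\le Y$ just says $x'_j\le y_j$. So $1$ is stably nonzero exactly when $y_0<x'_0$ and $y_1<x'_1$.
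\end{proof}

\begin{definition}
The category $\cC_\phi$ is the additive $K$-category generated by the admissible chords, with $X$ and $X[2]$ identified. If $(X,Y)$ has a position $m$, then $\cC_\phi(X,Y)$ has one basis element $b^{XY}_\epsilon$, where $\epsilon=(-1)^m$. Otherwise $\cC_\phi(X,Y)=0$. The composite $b^{YZ}_{\epsilon'}b^{XY}_\epsilon$ is $b^{XZ}_{\epsilon\epsilon'}$ if $\cC_\phi(X,Z)$ has a basis element of that sign, and is zero otherwise.
\end{definition}

This is \cite[3.2.1]{IT}: the two systems of inequalities given there describe an even and an odd position. For $\phi=id$ it is the continuous cluster category $\cC_\pi$ of \cite[3.1.7]{IT}, with the degenerate chords retained as zero objects.

\begin{theorem}\label{thmC}
There is a $K$-linear equivalence $\underline\cF_\phi\simeq\cC_\phi$ which sends each admissible chord to itself. If $(X,Y)$ has position $m$, it sends $s^m:X\to Y$ to $b^{XY}_{(-1)^m}$.
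\end{theorem}

\begin{proof}
By Theorem \ref{thmB} and Lemma \ref{lem:stable}, only composition needs to be checked. Let $m,m'$ be the positions of $(X,Y)$ and $(Y,Z)$. The composite $s^{m+m'}$ is stably nonzero exactly when $m+m'$ is the position of $(X,Z)$. So we must show that a position $m''$ of $(X,Z)$ with the parity of $m+m'$ equals $m+m'$. We have
\[
x_0\le z_{m''}<x'_0\le x_2,\qquad x_0\le y_m\le z_{m+m'}<y'_m\le y_{m+1}<x'_1\le x_2.
\]
The interval $[x_0,x_2)$ contains $z_k$ for only one index $k$ of each parity. Hence $m''=m+m'$.
\end{proof}

\subsection{The shift functor}
Use the sequences \eqref{eq:seq} and their direct sums in Happel's construction. For $\phi=id$ they are the sequences chosen in \cite[\S3.3]{IT}, so we obtain the same distinguished triangles.

\begin{proposition}\label{prop:shift}
The shift sends an admissible chord $X$ to $\Sigma X$, and a morphism $a+bs$ to $a-bs$. Thus $\Sigma b^{XY}_\epsilon=\epsilon\, b^{\Sigma X,\Sigma Y}_\epsilon$ in $\cC_\phi$.
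\end{proposition}

\begin{proof}
If $X\le Y[m]$, then $I_jX\le(I_{j+m}Y)[m]$ and $\Sigma X\le(\Sigma Y)[m]$. If $a+bs:X\to Y$ is a morphism, then so are $a$ and $bs$, by \eqref{eq:scalar}. These have even and odd exponent, respectively, when nonzero. Therefore $M=\smat{a&-bs\\-bs&a}$ is a morphism $I_0X\oplus I_1X\to I_0Y\oplus I_1Y$. The identities
\[
M\smat{1\\-1}=\smat{1\\-1}(a+bs),\qquad [\,1\ \ 1\,]\,M=(a-bs)\,[\,1\ \ 1\,]
\]
show that $M$ extends $a+bs$ and induces $a-bs$ on cokernels.
\end{proof}

\begin{remark}\label{rem:top}
The topologies in \cite{IT} are defined by coordinates, and this formula shows that the shift is continuous for them. By \cite[3.1.4]{IT}, the space of morphisms between chords consists of the tuples $(a,b,X,Y)\in R^2\times\RR^4$, representing $a+bs$, such that $X\le Y$ if $a\ne0$ and $X\le Y[1]$ if $b\ne0$. They are taken modulo the relations
\[
(a,b,X,Y)\sim(a,b,X[2],Y[2]),\qquad (a,b,X,Y[2])\sim(ta,tb,X,Y).
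\]
The map $(a,b,X,Y)\mapsto(a,-b,\Sigma X,\Sigma Y)$ is continuous and respects these conditions and relations. It preserves admissible chords and projective-injective ones. It extends entrywise to finite sums, and so descends to the quotient topologies on the stable category and on $\cC_\phi$.
\end{remark}

\subsection{Generalizations}
Apart from Remark \ref{rem:top}, the proofs use only the order on $\RR$. One may replace $\RR$ by any linearly ordered set, and translation by $2\pi$ by an automorphism $\tau$ with $x<\tau x$ whose orbits are unbounded in both directions. One may then take for $\phi$ any order automorphism commuting with $\tau$ such that $x\le\phi x$ and $\phi^2x<\tau x$. This covers the cyclically ordered sets considered in \cite{ITp}. For the ordered set $\ZZ$, with $\tau x=x+N$, $\phi x=x+1$ and $N\ge3$, the indecomposable objects are the sides and diagonals of an $N$-gon, and the sides are the projective-injective ones.

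\end{document}
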